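\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\Sing}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\one}{\mathbf{1}}

\title{On the exact regularity of the response\\ of strongly dissipative Lozi maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The statistics of a chaotic map with singularities or tangencies are believed to respond more smoothly to perturbations as the stable dimension $d_s$ of its attractor grows. For the Lozi maps, Wormell predicted a response of class almost $C^{1+d_s}$.

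We find the exact regularity when the dissipation is strong, and the gain is only half as large. Near every parameter $(a,b)$ with $\sqrt2<a<2$ and $b>0$ small, the response of the coordinate $x$, or of a typical smooth observable, has Sobolev exponent exactly $1+D/2$. Here $D\le d_s$ is a stable correlation dimension given by a pressure equation. The response is therefore differentiable almost everywhere, but it is nowhere $C^{1+\alpha}$ for $\alpha>d_s/2$.
\end{abstract}

Changing a parameter of a chaotic system alters its orbits beyond recognition, but averages against its Sinai--Ruelle--Bowen (SRB) measure may move quite regularly. Given maps $f_p$ with SRB measures $\rho_p$, and an observable $A$, the function
\[ R_A(p)=\int A\,\dd\rho_p \]
is called the response. It is differentiable for smooth uniformly hyperbolic attractors \cite{Ruelle97}. For tent maps it generally just fails to be Lipschitz \cite{BS}, by an amount that is now precisely understood \cite{dLS,CP}.

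Most systems of physical interest fold their unstable manifolds, as the tent map does, and yet they appear to respond differentiably. Ruelle \cite{Ruelle18} proposed an explanation. In higher dimensions the folds are spread over a fractal set, whose dimension is the stable dimension $d_s$, and averaging over this set should smooth the response. A basic setting in which to test this idea is the family of Lozi maps
\begin{equation}\label{eq:Lozi}
f_p(x,y)=(1+y-a|x|,\,bx),\qquad p=(a,b),
\end{equation}
which reduce to tent maps at $b=0$. Their response is H\"older with every exponent below one \cite{DL}. Wormell \cite{W} reduced the convergence of its formal derivative to a conjectural mixing property \cite{Wmix} of the slice of $\rho_p$ along the singular line. By analogy with Ruelle's argument, and with numerical support, she also predicted a response of class just below $C^{1+d_s}$. Linear response has since been proved for some discontinuous perturbations of systems with a smooth invariant density \cite{Can1,Can2}, where fractal slices do not arise. We address the quantitative question:
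\begin{quote}
\it How much smoothness does the response gain from the stable dimension?
\end{quote}

For strongly dissipative Lozi maps the answer is half a derivative per dimension. Theorems~\ref{t:Regular} and~\ref{t:Sharp} show that the local Sobolev exponent of the response is exactly
\[ 1+D(p)/2 \]
at every parameter, where $D\le d_s$ is a correlation dimension and $D/d_s\to1$ as $b\to0$. The theorems assume no mixing conjecture and exclude no parameters. In particular the predicted exponent $1+d_s$ is wrong in this regime, although there is linear response almost everywhere.

The factor of one half comes from square-root cancellation. At frequency $T$ in the parameter plane, the slice behaves like $T^{D}$ clusters whose contributions to $\nabla R_A$ are nearly orthogonal. Their average then has size $T^{-D/2}$, whereas $C^{1+d_s}$ regularity would need $T^{-d_s}$.

We use several ideas from earlier work. For piecewise expanding unimodal maps, de Lima and Smania \cite{dLS} related increments of the response to Birkhoff sums along the critical orbit, and studied these sums as functions of the parameter. The comparison of parameter and phase derivatives is classical for tent maps \cite{BM}. For Lozi maps it goes back to Ishii and Sands \cite{Ishii,IS}, and our functions $\Psi_v$ are finite versions of Ishii's pruning functions. Obtaining Sobolev regularity from transversality and almost orthogonality is familiar from \cite{PS,AGT}. Our Banach space is a simplified dual of that of \cite{DL}, and the integration by parts that exposes the slice measure follows \cite{W}.

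We do need $b$ to be small, and we make no claim at the parameter $(1.8,0.35)$ simulated in \cite{W}. If the formula persists there, the exponent is at most about $1.13$ rather than $1.26$. The same count of clusters suggests that for smooth maps with tangencies the threshold for linear response lies near $d_s=1$, between Ruelle's candidates $1/2$ and $3/2$. That remark is only heuristic.
\\

Section~\ref{s:Setup} describes the geometry of the map and Section~\ref{s:Results} states the results. Section~\ref{s:Growth} collects growth and mixing estimates, which we use in Section~\ref{s:Decomposition} to decompose the derivative of the response. Section~\ref{s:Orthogonality} proves the orthogonality estimate, and Sections~\ref{s:Regular} and~\ref{s:Sharp} prove the two theorems. Three technical proofs are deferred to the Appendix.

\section{Unstable lines of the Lozi map}\label{s:Setup}

By compactness it is enough to work near one slope $a_0\in(\sqrt2,2)$, on
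\[ \Par=\{(a,b):|a-a_0|<b_0,\ 0<b<b_0\}. \]
Here $f=f_p$ has a strange attractor \cite{Mis}, and an SRB measure $\rho_p$ whose conditional measures on unstable segments are uniform \cite{CL,Young}. We write $\Sing=\{x=0\}$ for the singular line and $x_*=1/(1+a-b)$ for the abscissa of the fixed point in $\{x>0\}$. The symbol $\nabla$ always denotes the gradient in $p$.

The constants $C,c,\kappa>0$ and $\xi<1$ may change from line to line. \emph{They do not depend on $b_0$}, which is chosen last. The rates $\kappa,\xi$ depend only on $a_0$, while $C,c$ may also depend on $A$ and on a convolution kernel. The symbol $\asymp$ hides such constants. The symbol $\lesssim$ hides constants that may also depend on a base point in $\Par$ and on auxiliary choices made there.

Let $N_0=3$ if $a_0>1.6$ and $N_0=4$ otherwise, and fix $\lambda<a_0$ with $\lambda^{N_0}>4$. The tent map orbit $0,\,1,\,1-a_0,\,1+a_0-a_0^2,\dots$ does not return to $0$ in fewer than $N_0$ steps. Hence
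\begin{equation}\label{eq:Return}
\text{visits to a small fixed neighbourhood of $\Sing$ are at least $N_0$ steps apart.}
\end{equation}
We also fix $X=[-x^\sharp,x^\sharp]$ with $1<x^\sharp<2/a_0$. Orbits with $x\in X$ and $y=O(b)$ remain over $X$.

We identify an affine function $\ell(x)=\ell(0)+\theta x$, where $|\ell(0)|,|\theta|\le1$, with the line $y=b\ell(x)$. For $\sigma=\pm$, the branch $f_\sigma(x,y)=(1+y-\sigma ax,bx)$ carries $\ell$ to
\[ (G_\sigma\ell)(x')=\frac{x'-1-b\ell(0)}{b\theta-\sigma a}. \]
This function is also the inverse of the induced map $x\mapsto x'$, which expands by a factor in $[\lambda,2]$. For a word $w=w_1\dots w_k$ put $G_w=G_{w_k}\circ\dots\circ G_{w_1}$. Let $\lambda_w(\ell)$ be the signed expansion along $w$ starting from $\ell$, and let $\lambda_w=\lambda_w(0)$.

The maps $G_\sigma$ contract by a factor $O(b)$, so each \emph{past} $\omega=\dots\omega_{-2}\omega_{-1}$ determines a line $\ell_\omega$. We write $[w]$ for the set of pasts ending in $w$. From now on a \emph{line} is some $\ell_\omega$ or $G_w0$, regarded as a function of $p$. The point where it meets $\Sing$ has a backward orbit $x_0=0,x_{-1},x_{-2},\dots$ under the prescribed branches. The image of this point is $(u_\ell,0)$, and we call $u_\ell=1+b\ell(0)$ the \emph{fold} of the line. A past is \emph{admissible} at $p$ if $x_{-i}\in X$ and $\omega_{-i}x_{-i}\ge0$ for all $i$. In that case $|x_{-i}|\le1+Cb$.

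The line $\ell_*=\ell_{+^\infty}$ passes through the fixed point. Let $\gamma_0\subset\ell_*$ be the local unstable manifold of that point, whose ends are the first two images of $\ell_*\cap\Sing$.

The formula for $G_\sigma$ also defines a contraction of the unit polydisc for complex $|a|>1.4$ and $|b|<0.01$. Call a family of functions of $p$ \emph{tame} if they are holomorphic and uniformly bounded there. Their derivatives are then uniformly bounded on $\Par$. The coefficients of lines, their backward orbits, and the ratios $\lambda_w(\ell)/\lambda_w=1+O(b)$ are tame. The first two derivatives of $\log|\lambda_w|$ are $O(|w|)$.

Two lines \emph{split at} $w$ if the code of one ends in $+w$ and the code of the other in $-w$. Their folds are then at distance at most of order
\[ \delta_w=b^{|w|+1}/|\lambda_w|. \]

\begin{lemma}\label{l:Split}
Suppose $\ell,\ell'$ split at a word $w$ of length $k$. Put $\tau=x_{-k-1}-x'_{-k-1}$ and $\Delta=u_\ell-u_{\ell'}$. Then $|x_{-i}-x'_{-i}|\le|\tau|$ for $i\le k$, and $\Delta=b(-b)^k\tau/\lambda_w$. In particular $|\Delta|=\delta_w|\tau|$ and, if $\tau\neq0$,
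\begin{equation}\label{eq:GradDelta}
\nabla\Delta=\Delta\left[\left(0,\tfrac{k+1}{b}\right)+O\left(k+|\tau|^{-1}\right)\right].
\end{equation}
\end{lemma}
\begin{proof}
The differences $d_i=x_i-x_i'$ satisfy $d_0=0$ and $d_{i+1}=\mp ad_i+bd_{i-1}$ for $-k\le i\le-1$. By induction $|d_{i-1}|\ge|d_i|$. Let $e_i$ solve the same recurrence with $e_{-k-1}=0$ and $e_{-k}=1$, so that $e_0=\lambda_w$. The Wronskian $e_{i+1}d_i-e_id_{i+1}$ is multiplied by $-b$ at each step. Thus $\lambda_wd_{-1}=(-b)^k\tau$. Finally $\Delta=bd_{-1}$, and $\tau$ is tame.
\end{proof}

\section{Main results}\label{s:Results}

Let $\lambda_n(z)$ be the expansion of $f^n$ along the unstable line through $z$, and $\mu_n=b^n/|\lambda_n|$ the corresponding contraction. If $\chi^u>0>\chi^s$ are the Lyapunov exponents, the stable dimension is $d_s=\chi^u/|\chi^s|$. For $q\in[1,2]$ define the pressure
\[ P(q)=\lim_{n\to\infty}\frac1n\log\int|\lambda_n|^{1-q}\,\dd\rho_p. \]
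By Proposition~\ref{p:Gap} the limit exists and is continuous in $(p,q)$. The \emph{stable correlation dimension} (compare \cite{GBP}) is the unique $D=D(p)\in(0,1)$ such that
\begin{equation}\label{eq:D}
P(2-D)=D\log b,\qquad\text{that is,}\qquad\lim_{n\to\infty}\frac1n\log\int|\lambda_n|^{-1}\mu_n^{-D}\,\dd\rho_p=0.
\end{equation}
It is continuous in $p$, and $D\le d_s$ by Jensen's inequality. Since $|\lambda_1|=a+O(b)$, both $D$ and $d_s$ equal $(1+O(b))\log a/\log(a/b)$.

Let $J\subset(\sqrt2,2)$ be a compact interval. We write $H^s$ for the $L^2$ Sobolev spaces in the variable $p$.

\begin{theorem}\label{t:Regular}
There is $b_0>0$ such that, for every $A\in C^2(\R^2)$, every $p\in J\times(0,b_0)$ and every $s<1+D(p)/2$, the response $R_A$ is in $H^s$ on a neighbourhood of $p$.
\end{theorem}

\begin{theorem}\label{t:Sharp}
Suppose that $A\in C^2(\R^2)$ satisfies
\begin{equation}\label{eq:Nondeg}
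A\left(\tfrac1{1+a},0\right)\ne\int A\,\dd\rho_{a,0}\qquad\text{for all }a\in J,
\end{equation}
where $\rho_{a,0}$ is the absolutely continuous invariant probability of the tent map. Then there is $b_0>0$ such that, for every $p\in J\times(0,b_0)$ and every $s>D(p)/2$, the derivative $\partial_aR_A$ is not in $H^s$ on any neighbourhood of $p$.
\end{theorem}

The observable $A=x$ satisfies \eqref{eq:Nondeg}, because $\int x\,\dd\rho_{a,0}=1-a\int|x|\,\dd\rho_{a,0}<1-a\int x\,\dd\rho_{a,0}$.

\begin{corollary}\label{c:Main}
There is $b_0>0$, depending only on $J$, with the following property. Let $A=x$, or let $A=A_0+\beta x$, where $A_0\in C^2$ is arbitrary and $\beta$ lies outside a countable set depending on $A_0$. Then on $J\times(0,b_0)$:
\begin{enumerate}[a.]
\item $\sup\{s:R_A\in H^s\text{ near }p\}=1+D(p)/2$ for every $p$;
\item $R_A$ is differentiable at almost every $p$;
\item for a residual set of $p$ and all $\alpha>D(p)/2$,
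\[ \limsup_{h\to0}|h|^{-1-\alpha}\,|R_A(a+h,b)-2R_A(a,b)+R_A(a-h,b)|=\infty. \]
\end{enumerate}
In particular, there is no $p$ near which $R_A$ is $C^{1+\alpha}$ with $\alpha>d_s(p)/2$.
\end{corollary}

The proof runs as follows. Up to a H\"older term, $\nabla R_A$ is an average of Birkhoff sums along the orbits of folds (Proposition~\ref{p:Decomposition}). As a function of $p$, each sum has size about one at every frequency $T$, and locally it oscillates in a single direction. Folds closer than $1/T$ contribute nearly the same function (Lemma~\ref{l:Local}). Folds further apart usually oscillate in different directions, and their contributions are then nearly orthogonal (Proposition~\ref{p:Orthogonal}). The part of $\nabla R_A$ at frequency $T$ should thus have squared norm $\sum_{\delta_w\asymp1/T}\lambda_w^{-2}\approx T^{-D}$.

The difficulty is that two directions may coincide when an orbit passes near $\Sing$, and such events are too common to discard. For Theorem~\ref{t:Regular} we pay a factor of two for each possible coincidence, and show that the total cost is subexponential. For Theorem~\ref{t:Sharp} we find many clusters that suffer no coincidences. This rests on a comparison principle: the outermost fold always has an extreme direction (Proposition~\ref{p:Extreme}).

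From now on $R=R_A$ and $\bar A=A-R(p)$.

\section{Growth of curves and decay of correlations}\label{s:Growth}

\subsection{Critical orbits}

Let $u(p)$ be a fold, possibly shifted by a constant of size $O(b)$. Its \emph{critical orbit} is $z_n=(x_n,y_n)=f^{n-1}(u,0)$ for $n\ge1$. Let $v=v_1\dots v_{n-1}$ be the signs of $x_1,\dots,x_{n-1}$. We call $\Lambda_n=|\lambda_v|$ the \emph{scale} of the time $n$. As the branches are affine,
\begin{equation}\label{eq:Psi}
x_m=X_{v,m}+\lambda_{v_1\dots v_{m-1}}\Psi_v\quad(m\le n),\qquad\Psi_v=u-X_{v,1},
\end{equation}
where $X_{v,n}=0,X_{v,n-1},\dots,X_{v,1}$ is the tame backward orbit of $G_v0$. Set
\begin{equation}\label{eq:V}
V_n=(V_n^a,V_n^b)=\nabla x_n/\lambda_v=\nabla\Psi_v+\Psi_v\nabla\log|\lambda_v|.
\end{equation}

\begin{lemma}\label{l:Speed}
We have $|V_{n+1}-V_n|\le C/\Lambda_n$, and $c\le V_n^a\le C$ for $n\ge2$.
\end{lemma}
\begin{proof}
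Differentiating $x_{n+1}=1+b(G_v0)(x_n)-v_nax_n$ gives
\[ \nabla x_{n+1}=(\lambda_{vv_n}/\lambda_v)\nabla x_n+\big(-|x_n|+O(b),\,O(1)\big), \]
which proves the first claim. Since $|x_n|\le1+Cb$, it also shows that $|\partial_ax_n|-\frac{1+Cb}{a-b-1}$, once positive, grows at least in proportion to $\Lambda_n$, with no change in the sign of $V^a_n$. It remains to check the first few steps at $b=0$. There $\partial_ax_2=-1$ and $\partial_ax_3=1-2a$, and $2a-1>1/(a-1)$ if $a>3/2$. If $a\le3/2$, then $x_3,x_4>0$ and $\partial_ax_4=(3a+1)(a-1)>2$, so that $-\partial_ax_5>2a>1/(a-1)$. All these signs agree with those of $\lambda_v$.
\end{proof}

Hence, for any countable family of lines, almost every $p$ is \emph{generic}, meaning that none of their critical orbits meets $\Sing$. We write $V=\lim V_n$, with a subscript $\ell$ or $\omega$ to indicate the line.

\subsection{Growth}

A \emph{curve} is either a segment of a line at fixed $p$, parametrised by $x\in I\subset X$, or a family of critical orbits at fixed $b$, parametrised by $a\in I$. In the first case $\Lambda_n$ denotes the modulus of the expansion. A \emph{cut} of time $n$ and scale $\Lambda_n$ is a point of $I$ where $x_n=0$. The \emph{pieces} at time $n$ are the intervals between cuts of earlier times. On a piece (with $n\ge2$ in the second case), $x_n$ is monotone with speed $\asymp\Lambda_n$. Both this speed and $\Lambda_n$ are constant there up to a factor $1+O(n/\Lambda_n)$.

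\begin{lemma}\label{l:Growth}
\begin{enumerate}[a.]
\item If $I$ lies in a piece at time $m$, then the sum of $\Lambda_n^{-1}$ over its pieces at time $n\ge m$ is at most $C\xi^{n-m}/\Lambda_m+C|I|$.
\item Let $1\le S_0\le S$. If $I$ has no interior cut of scale below $S_0$, then it has at most $C(S/S_0)^{2/3}+CS|I|$ cuts of scale at most $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:Return}, a subinterval of length $c2^{-N}/\Lambda_n$ of a piece at time $n$ is divided into at most $2^{N/N_0+1}\le2\lambda^{N/2}$ parts in the next $N$ steps. A piece $I'$ is therefore divided into at most
\begin{equation}\label{eq:OneStep}
2\lambda^{N/2}+C_N\Lambda_n|I'|
\end{equation}
parts. Iterating with a large fixed $N$ proves (a). For (b), fix a large $B$ and stop each piece when its scale first exceeds $B^iS_0$. By \eqref{eq:OneStep} the number $n_i$ of stopped pieces satisfies $n_0\le C$ and $n_{i+1}\le CB^{1/2}n_i+C_BB^iS_0|I|$. Take $B$ with $CB^{1/2}\le B^{2/3}$.
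\end{proof}

Call a piece \emph{long} if the range of $x_n$ on it has length at least $c_1$, where $c_1$ is a sufficiently small constant depending on $a_0$.

\begin{lemma}\label{l:Cover}
There are $N_1$ and $c_2>0$ such that each long piece, at a large enough time $n$, has a subinterval in its middle third that stays $c_2$ away from $\Sing$ for $N_1$ steps, and on which $x_{n+N_1}$ covers $[x_*-c_2,x_*+c_2]$.
\end{lemma}
\begin{proof}
Consider the tent map of slope $a_0$. The backward orbit of $-x_*$ under the right branch is infinite, lies in the core $[1-a_0,1]$ and avoids $0$. The orbit of $0$ contains only finitely many of its points. Since every interval eventually covers the core, a dense set of points lands on $x_*$ without meeting $0$. Take a finite, sufficiently dense set of such points. Their first $N_1$ iterates persist for small $b_0$, and $p$ varies by only $O(1/\Lambda_n)$ on a piece.
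\end{proof}

\subsection{Decay of correlations}

A segment is a pair $\gamma=(I,\omega)$, standing for the part of $\ell_\omega$ over $I\subset X$. Let $\B$ be the space of functions $\Phi(I,\omega)$ that are additive in $I$ and have finite norm
\[ \|\Phi\|=\sup\frac{|\Phi(I,\omega)|}{|I|^\alpha}+\sup_{I,w}\ \sup_{\omega,\omega'\in[w]}\frac{|\Phi(I,\omega)-\Phi(I,\omega')|}{\beta^{|w|}}. \]
Here $\alpha,\beta>0$ are small constants depending on $a_0$. Examples are $\len(I,\omega)=|I|$ and $\Phi_A(\gamma)=\int_\gamma A\,\dd x$. Define
\[ \U_{q,\eta}\Phi(I,\omega)=\sum_{\sigma=\pm}\sum_Y|\lambda_\sigma(\ell_\omega)|^{-q}\,\Phi\big(f_\sigma(I\cap\sigma Y),\,\omega\sigma\big). \]
For $\eta\ge0$ the inner sum has the single term $Y=[\eta,\infty)$, so there is a hole around $\Sing$. For $\eta<0$ it has the two terms $Y=[\eta,\infty)$ and $Y=[\eta,-\eta]$, so points near $\Sing$ follow both branches, each with multiplicity two. The operator $\U=\U_{1,0}$ satisfies $\U\Phi_A=\Phi_{A\circ f}$.

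\begin{proposition}\label{p:Gap}
Let $p\in\overline\Par$, $q\in[1,2]$ and $|\eta|\le b_0$.
\begin{enumerate}[a.]
\item There is a functional $\rho_p$ on $\B$ with $\rho_p(\Phi_A)=R(p)$ and $\|\U^n\Phi-\rho_p(\Phi)\len\|\le C\xi^n\|\Phi\|$.
\item If $\|\Phi_p\|\le1$ and $|\Phi_p-\Phi_{p'}|_\infty\le|p-p'|^\alpha$, then $\rho_p(\Phi_p)$ and all the $\U^n\Phi_p(\gamma_0)$ are $\kappa$-H\"older in $p$ with constant $C$. In particular $R$ is $\kappa$-H\"older.
\item There is $P(q,\eta)$, continuous in $(p,q,\eta)$, such that $\U_{q,\eta}^n\len(I,\omega)\asymp e^{nP(q,\eta)}$ for $|I|\ge\frac1{10}$ and large $n$. Moreover $P(q,0)=P(q)$.
\end{enumerate}
\end{proposition}

This lets us count words. Given a neighbourhood $U$ of $p_0\in\Par$, consider the orbit segments with code $w$ that occur in the backward orbit of a past, at a parameter in $U$ where that past is admissible. Let $\Nn_\eta(w)$ be the largest value of $2^{\#\{i:|x_i|\le\eta\}}$ among them, or $0$ if there are none. Clearly $\Nn_\eta(w'w)\le\Nn_\eta(w')\Nn_\eta(w)$.

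\begin{proposition}\label{p:Count}
Fix $p_0\in\Par$, $q\in[1,2]$ and $\eps>0$. If $\eta>0$ and then $U$ are small enough, the following hold at $p_0$.
\begin{enumerate}[a.]
\item $\sum_{|w|=k}\Nn_\eta(w)|\lambda_w|^{-q}\lesssim e^{(P(q)+\eps)k}$.
\item Call $v$ \emph{safe} if some subsegment of $([x_*/2,x_*],+^\infty)$ follows $v$, staying $\eta$ away from $\Sing$, and then covers $[x_*-c_2,x_*+c_2]$. For large $n$, the sum of $|\lambda_v|^{-q}$ over safe words of length $n$ is at least $e^{(P(q)-\eps)n}$.
\end{enumerate}
\end{proposition}

Both propositions are proved in the Appendix.

\section{Decomposition of the derivative}\label{s:Decomposition}

\subsection{Slice measures}

Let $\nu_p^N$ give mass $|\gamma_0|^{-1}|\lambda_v(\ell_*)|^{-1}$ to each admissible past $+^\infty v$ with $|v|=N$, where $|\gamma_0|=\len(\gamma_0)$. These pasts label the points of $f^N\gamma_0\cap\Sing$. The limit of $\nu^N_p$ plays the role of the slice measure of \cite{W}. We need to know how it depends on $p$.

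\begin{proposition}\label{p:Slice}
There are measures $\nu_p$, defined for almost every $p$, such that $\nu_p^N[w]\to\nu_p[w]$ in $L^1(\Par)$ for each $w$. The functions $m_w(p)=|\lambda_w|\,\nu_p[w]$ are bounded by $C$. For each rectangle $U\subset\Par$ and $r\in(0,1)$ there is a function $0\le m_w^r\le C$ on $U$ with
\[ \|m_w-m_w^r\|_{L^1(U)}\le Ck^*r^\kappa,\qquad|m_w^r(p)-m_w^r(p')|\le Ck^*r^\kappa\quad\text{if }|p-p'|\le r. \]
Here $k^*-1$ is the number of $i\le|w|$ for which the sign of $x_{-i}(\omega,p)$ is not constant on $[w]\times U$. The same bounds hold for $\nu_p^N$ when $N\ge|w|$.
\end{proposition}

This too is proved in the Appendix.

\subsection{The contribution of one fold}

For a line $\ell$ whose critical orbit has itinerary $v$ before time $n$, define
\[ W_n(\ell)=\left(\frac1{\lambda_{-v}(\ell)}-\frac1{\lambda_{+v}(\ell)}\right)\nabla x_n,\qquad F_n(\ell)=W_n(\ell)\,\bar A(z_n), \]
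where $\pm v$ is $v$ preceded by the symbol $\pm$. Thus $W_n$ is $V_n$ times a tame scalar $2/a+O(b)$, and this scalar changes by $O((Cb)^n)$ when $n$ increases by one. By Lemma~\ref{l:Speed} and \eqref{eq:V},
\begin{equation}\label{eq:W}
|W_n|\le C,\qquad|W_{n+1}-W_n|\le C/\Lambda_n,\qquad|\nabla W_n|\le Cn\ \text{ for fixed }v.
\end{equation}
We put $W=\lim W_n$.

These weights arise as jumps. On a segment parametrised by $x$, let $\mathcal V_n(x)=\nabla x_n/\partial_xx_n$. On each piece this is affine in $x$, with slope $\nabla\log\Lambda_n$. Suppose $p$ is generic and $x(p)$ is a cut of time $m<n$, at which time the segment lies on $\ell$. Differentiating $x_n(x(p),p)$ from each side gives
\begin{equation}\label{eq:Jump}
\mathcal V_n(x^-)-\mathcal V_n(x^+)=\Lambda_m^{-1}W_{n-m}(\ell).
\end{equation}

\begin{lemma}\label{l:Equi}
Fix $\omega$ and $b$. If an interval $I$ of values of $a$ lies in a piece at time $m\ge1$, then
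\[ \left|\int_IF_n(\omega)\,\dd a\right|\le C\xi^{n-m}/\Lambda_m\qquad(n\ge m). \]
The same is true for any other weights satisfying \eqref{eq:W}.
\end{lemma}
\begin{proof}
Let $l=\lfloor(n-m)/10\rfloor$, which we may assume positive, and let $m'=n-l\ge9l$. On a piece at time $m'$, freeze $p$ and change variable to $x_{m'}$. The point $z_{m'}$ lies on $\ell_{\omega+v}$, where $v$ is its itinerary, and $f$ is $3$-Lipschitz. So freezing moves $z_n$ by $O(3^l/\Lambda_{m'})$ and changes $R$ by $O(\Lambda_{m'}^{-\kappa})$. The weight $W_n$ and the speed $\partial_ax_{m'}$ are constant up to a relative error $O(m'/\Lambda_{m'})$. All these errors are $O(\xi^l)$. By Proposition~\ref{p:Gap}a the integral over the piece is $O(\xi^l/\Lambda_{m'})$. Sum over pieces using Lemma~\ref{l:Growth}a.
\end{proof}

\subsection{The derivative}

\begin{proposition}\label{p:Decomposition}
As distributions on $\Par$,
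\[ \nabla R=K^{\rm reg}+K,\qquad K=\sum_{n\ge1}\int F_n(\omega)\,\dd\nu_p(\omega), \]
where $K^{\rm reg}$ is $\kappa$-H\"older.
\end{proposition}
\begin{proof}
We begin with two rough estimates. Let $\omega,\omega'\in[w]$ with $|w|=k$. Their itineraries agree before time $n$ unless $|x_m(\omega)|\le C2^n\delta_w$ for some $m<n$. Where they agree, their weights $W_n$ differ by at most $Cn(Cb)^k$. Hence
\begin{equation}\label{eq:Truncate}
\Big\|\sup_{\omega'\in[w]}|F_n(\omega')-F_n(\omega)|\Big\|_{L^1(\Par)}\le C^n(Cb)^k.
\end{equation}
Next, for all $N$ and all test functions $\psi$,
\begin{equation}\label{eq:Rough}
\left|\int\psi(p)\int F_n\,\dd\nu_p^N\,\dd p\right|\le Ce^{-\kappa n}\|\psi\|_{C^1}.
\end{equation}
To see this, use \eqref{eq:Truncate} with $k=\lceil Cn/|\log b|\rceil$ to replace $F_n$ by a function of the last $k$ symbols. (If $N<k$, use the $2^N$ atoms instead.) For each word, use Proposition~\ref{p:Slice} to replace $\psi\,\nu_p^N[w]$ by a function that is constant on horizontal intervals of length $\xi^{n/2}$, and apply Lemma~\ref{l:Equi} on each interval. Each word contributes $O(e^{-\kappa n})$, and there are only $2e^{Cn/|\log b|}$ words. By \eqref{eq:Truncate} we also have $\int F_n\,\dd\nu_p^N\to\int F_n\,\dd\nu_p$ in $L^1(\Par)$, so \eqref{eq:Rough} holds for $\nu_p$.

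The Lipschitz functions $R_N=|\gamma_0|^{-1}\int_{\gamma_0}A\circ f^N\dd x$ converge uniformly to $R$. On a piece whose image lies on $\ell$,
\[ \nabla(A\circ f^N)=\mathcal V_N\,\partial_x(\bar A\circ f^N)+(\partial_yA)\circ f^N\cdot\nabla(b\ell)(x_N). \]
Integrate by parts and use \eqref{eq:Jump}. At generic $p$ this gives
\[ \nabla R_N=\frac1{|\gamma_0|}\Big[\U^N\Phi_{A'}-\sum_{n=0}^{N-1}\U^{N-n}(g\,\U^n\Phi_{\bar A})\Big](\gamma_0)+\sum_{n=1}^N\int F_n\,\dd\nu_p^{N-n}+E_N. \]
Here $A'=\partial_yA\,\nabla(b\ell_\omega)$, and $g(\omega)=-\nabla\log|\theta_\omega|$ with $\theta_\omega$ the slope of $\ell_\omega$. The error $E_N$ consists of $O(R_N-R)$ and of two boundary terms $\pm|\gamma_0|^{-1}\lambda_N^{-1}\nabla x_{N+i}\,\bar A(z_{N+i})$, $i=1,2$, along the critical orbit of $\ell_*$. The weights $\lambda_N^{-1}\nabla x_{N+i}$ satisfy \eqref{eq:W}, so $E_N\to0$ as a distribution by Lemma~\ref{l:Equi}. The middle sum tends to $K$, by \eqref{eq:Rough} and dominated convergence. By Proposition~\ref{p:Gap}a the first term tends uniformly to
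\[ K^{\rm reg}=\rho_p(\Phi_{A'})-\sum_{n\ge0}\rho_p(g\,\U^n\Phi_{\bar A}). \]
The $n$th summand is $O(\xi^n)$, and by Proposition~\ref{p:Gap}b its H\"older constant is at most $C^{n+1}$. So the sum is H\"older.
\end{proof}

Since $D=O(1/|\log b|)$ is much smaller than $\kappa$, both theorems are now statements about $K$.

\section{Orthogonality at one frequency}\label{s:Orthogonality}

Let $U$ be a small square centred at $p_0$, with closure in $\Par$. A \emph{kernel} is a smooth compactly supported function $\varphi$ on $\R^2$ with mean zero. Put
\[ \varphi_T(h)=T^2\varphi(Th),\qquad j=\log T,\qquad F_\omega^T=\sum_{n\ge1}\varphi_T*F_n(\omega). \]
The frequency $T$ is always large in terms of every other choice. We treat the two components of $F^T_\omega$ and $K$ separately.

Suppose the itinerary before time $m$ is constant on a disc containing the support of $\varphi_T(p-\cdot)$. Then Lemma~\ref{l:Equi} and integration by parts in $a$ give
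\begin{equation}\label{eq:Tail}
|\varphi_T*F_n(\omega)(p)|\le CT\xi^{n-m}/\Lambda_m\qquad(n\ge m),
\end{equation}
whether or not $\varphi$ has mean zero. Taking $m=1$ shows that $|F_\omega^T|\le Cj$.

\begin{lemma}\label{l:Commute}
Let $k_T=\lceil C_1j/|\log b|\rceil$ with $C_1$ a large constant, and choose any $\omega_w\in[w]$. The functions
\[ \varphi_T*K,\qquad\int F_\omega^T\,\dd\nu_p(\omega),\qquad\sum_{|w|=k_T}\nu_p[w]F^T_{\omega_w} \]
agree up to $O(T^{-\kappa})$ in $L^2(U)$.
\end{lemma}
\begin{proof}
By \eqref{eq:Rough} and \eqref{eq:Tail} we may drop the times $n>Cj$. The three functions are then $O(j)$, so $L^1$ bounds suffice. By \eqref{eq:Truncate} we may replace each past by its representative. By Proposition~\ref{p:Slice}, moving $\nu_p[w]$ outside the convolution costs $Cj^2T^{-\kappa}$ for each of the $T^{O(1/|\log b|)}$ words.
\end{proof}

\subsection{Boxes and flatness}

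A \emph{box} is a square $\square\subset U$ of side $1/\Gamma$, where
\[ \Gamma\asymp\frac{j}{b|\log b|}\ge j. \]
We write $\Prob$ and $\E$ for normalised Lebesgue measure on a box and its expectation. On a box, $|\lambda_v|$ with $|v|\le Cj$ and $\delta_w$ with $|w|\le Cj/|\log b|$ vary by bounded factors. \emph{When they are used as thresholds, $\Lambda_m$ and $\delta_w$ are evaluated at the centre of the box}, so that they depend only on words.

By Lemma~\ref{l:Growth}b, a horizontal segment of the box has at most $C(S^{2/3}+S/\Gamma)$ pieces of scale about $S$. So for any critical orbit, any $|x|\le\frac12$ and $1\le S\le T$,
\begin{equation}\label{eq:Small}
\Prob\big(\exists m:\ S\le\Lambda_m<2S,\ |x_m-x|\le r\big)\le Cr(1+\Gamma S^{-1/3}).
\end{equation}
Given $L\in[1,T]$, put $r_m=L^{-1/2}(\Gamma^{-1}+\Lambda_m/T)$. Summing over dyadic $S$ gives
\begin{equation}\label{eq:Small2}
\Prob\big(\exists m:\ \Lambda_m\le T,\ |x_m-x|\le2r_m\big)\le CL^{-1/2}.
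\end{equation}
For a past $\omega$ and $p,p'\in\square$, write $p'\sim p$ if
\[ |p'-p|\le L^{-1/2}/\Gamma\quad\text{and}\quad|x_m(p')-x_m(p)|\le r_m\ \text{ whenever }\Lambda_m(p)\le T. \]
A function $G$ is \emph{$\zeta$-flat} for $\omega$ (and $L$) if, for $p$ outside a set of probability $\zeta$, we have $|G(p')-G(p)|\le\zeta$ for all $p'\sim p$. For example, if $|w|\le Cj$ then $|\lambda_w|^{-1}$, divided by its central value, is $CL^{-1/2}$-flat. We will use this without comment when passing between $\nu_p[w]$ and $m_w$.

\begin{lemma}\label{l:Local}
Let $\omega$ be a past and $2\le L\le T$. For $p$ outside a set of probability $CL^{-\kappa}$, and for every suffix $w$ of $\omega$ and every $\omega'\in[w]$:
\begin{enumerate}[a.]
\item $|F^T_{\omega'}(p)|\le C\log L$ if $T\delta_w\le1$;
\item $|F^T_{\omega'}(p)-F^T_\omega(p)|\le CL^{-\kappa}$ if $T\delta_w\le1/L$;
\item $|F^T_\omega(p')-F^T_\omega(p)|\le CL^{-\kappa}$ if $p'\sim p$.
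\end{enumerate}
Consequently $\E|F_\omega^T|^4\le C$, and
\begin{equation}\label{eq:Near}
\E\sup_{\omega'\in[w]}|F^T_{\omega'}-F^T_\omega|^2\le CL^{-\kappa}\qquad\text{if }T\delta_w\le1/L.
\end{equation}
\end{lemma}
\begin{proof}
Let $M$ be a small power of $L$. We may assume that $M$ is large. Let $n$ be the first time with $\Lambda_n>T/M^3$. By \eqref{eq:Small} and \eqref{eq:Small2}, with probability $1-C/M$ we have
\[ |x_m|\ge M^2\Lambda_m/T+2r_m\qquad\text{for all }m<n. \]
Since $|\nabla x_m|\le C\Lambda_m$, the itinerary before time $n$ is then unchanged if we pass to $p'\sim p$, move the parameter by $O(1/T)$, or pass to $\omega'$ as in (a).

On a disc of radius $C/T$, the sum $\sum_{m<n}F_m$ varies by at most $C\Lambda_n/T+Cj^2T^{-\kappa}\le C/M$. As $\varphi$ has mean zero, it contributes $O(1/M)$. By \eqref{eq:Tail}, so do the times after $n+N$, where $N=\lceil C\log M\rceil$. Therefore
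\[ F_\omega^T=\varphi_T*\Big(W_n\sum_{i=0}^N\bar A(f^iz_n)\Big)+O(1/M) \]
at $p$ and at $p'$, and the same holds for $\omega'$. This proves (a).

In (b), the points $z_n$ differ by $O(1/L)$ and the weights by at most $Cj(Cb)^{|w|}\le T^{-\kappa}$. In (c), we compare the values at $p-h$ and $p'-h$ for $|h|\le C/T$. The weights differ by at most $Cj|p-p'|\le CL^{-1/2}$. The gradients of $z_n$ differ by at most $Cj\Lambda_n|p-p'|$, so the points $z_n$ differ by $O(L^{-1/2})$. In both cases the total change is at most $C3^NL^{-1/2}+CNL^{-\kappa}+C/M$. This is $O(1/M)$ if $M$ is a small enough power of $L$.

Applying (a) for all $L$, together with the bound $Cj$, shows that $\sup_{\omega'\in[w]}|F^T_{\omega'}|$ has bounded fourth moment. Then (b) and H\"older's inequality give \eqref{eq:Near}.
\end{proof}

\subsection{Transverse folds}

Let $\omega,\omega'$ split at a word $w$ of length $k$, and suppose that $L=T\delta_w\ge1$. We call them \emph{transverse} at $p$ if
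\[ |V_\omega\wedge V_{\omega'}|\ge\Gamma\delta_wL^{-\kappa_1}, \]
where $\kappa_1>0$ is a small constant depending on $a_0$. Since $j\le\log L+2(k+1)|\log b|$, we have $\Gamma\le C(1+\log L)(k+1)/b$. So transversality follows from
\begin{equation}\label{eq:Angle}
|V_\omega\wedge V_{\omega'}|\ge c\,|\tau|\,\delta_w\,(k+1)/b,
\end{equation}
once $L$ exceeds a constant that depends only on a lower bound for $|\tau|$.

\begin{proposition}\label{p:Orthogonal}
Let $G,G'$ be bounded by $1$ and $\zeta$-flat for $\omega,\omega'$ respectively. If $\omega,\omega'$ are transverse almost everywhere on $\{G\ne0\}$, then
\[ |\E[G\cdot\varphi_T*G']|\le C(\zeta+L^{-\kappa}). \]
\end{proposition}
\begin{proof}
Put $\delta=\delta_w$, $M=L^{\kappa_1}$ and $r=M^6/(\Gamma L)$. We may assume that $M$ is large. Note that $\delta/M\le T^{-\kappa_1}$, so $\Gamma\delta\le M$. Let $n$ be the first time at which $\omega$ has scale above $T/M^3$. Let $v$ be its itinerary before then, and put $\Psi=\Psi_v$. Define $n',v',\Psi'$ likewise for $\omega'$. We will use $(\Psi,\Psi')$ as local coordinates.

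Call $p$ \emph{good} if it is further than $r$ from the boundary of the box, and
\begin{enumerate}[(i)]
\item $|x_m|\ge M^2\Lambda_m/T+Mr$ for all $m<n$, and similarly for $\omega'$;
\item $|x_m|\ge M\Lambda_m\delta$ whenever $\Lambda_m\le1/(M^2\delta)$.
\end{enumerate}
By \eqref{eq:Small}, the other points have probability at most
\[ C\big(M^{-1}+\Gamma T^{-1/3}+M^7/L+\Gamma(\delta/M)^{1/3}\big)\le CM^{-1/4}. \]
Fix a good point $p^*$ at which the pasts are transverse, and fix its words $v,v'$.

\emph{Coordinates.} By (ii), $v$ and $v'$ have a common prefix $v^0$ with $|\lambda_{v^0}|\ge c/(M^2\delta)$. By \eqref{eq:Psi}, $X_{v,1}-X_{v',1}$ is a tame function divided by $\lambda_{v^0}$. With Lemma~\ref{l:Split}, this gives $|\nabla^i(\Psi'-\Psi)|\le CM^2\delta\Gamma^i$ on the box, for $i=1,2$. So the map
\[ \Xi=\big(\Psi,\ (\Psi'-\Psi)/(\Gamma\delta)\big) \]
has $|D\Xi|\le CM^2$ and $|D^2\Xi|\le CM^2\Gamma$. At $p^*$ we have $V_\omega=\nabla\Psi+O(jM^3/T)$, and similarly for $\omega'$. Transversality gives $|\det D\Xi(p^*)|\ge1/(2M)$, and hence $|D\Xi(p^*)^{-1}|\le CM^3$. On the disc of radius $r$ about $p^*$, the map $\Xi$ is therefore a diffeomorphism, with Jacobian constant up to a factor $1+O(M^{11}/L)$. Its image contains the disc of radius $cM^3/(\Gamma L)$ about $\Xi(p^*)$.

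\emph{Cells.} Take the intervals $I\ni\Psi(p^*)$ and $I'\ni\Psi'(p^*)$ from a fixed grid of mesh $M/T$. Let $Z$ be the part of the disc where $(\Psi,\Psi')\in I\times I'$. The corresponding values of $\Xi$ are within $CM^2/(\Gamma L)$ of $\Xi(p^*)$. So $Z$ lies within $r/2$ of $p^*$, and it is mapped onto $I\times I'$. By \eqref{eq:Psi} each $x_m$ with $m<n$ varies on $Z$ by at most $C(r+M\Lambda_m/T)$. By (i), the itineraries are $v,v'$ throughout $Z$. Thus $Z$ is a connected component of a set on which $(v,v',I,I')$ takes a given value. Cells arising from different points $p^*$ are therefore equal or disjoint.

Let $p,p'\in Z$ have the same value of $\Psi$. By \eqref{eq:Psi}, $|x_m(p)-x_m(p')|\le Cr(1+jM^3\Lambda_m/T)$ for $m\le n$. Scale $T$ is reached after $O(\log M)$ more steps, during which the difference stays below $M^C/L$. So $p'\sim p$, if $\kappa_1$ is small. By flatness we may replace $G$ on each cell by its average $g(\Psi)$ over the level curves of $\Psi$, at a total cost of $C\zeta$. In the same way we replace $G'$ by a function $g'(\Psi')$.

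\emph{Cancellation.} Let $|h|\le C/T$. The gradients of $\Psi'(p-h)$ and $\Psi'(p)$ differ by $O(1/T)$. So $p\mapsto(\Psi(p),\Psi'(p-h))$ is again a diffeomorphism on the disc, with the same Jacobian up to a factor $1+O(1/M)$. The set $Z\cap(Z+h)$ is all but a fraction $C/M$ of $Z$, and it is mapped onto all but a fraction $C/M$ of $I\times I'$. Hence
\[ \int_{Z\cap(Z+h)}g(\Psi(p))\,g'(\Psi'(p-h))\,\dd p=|Z|\,\big(\bar g\,\bar g'+O(1/M)\big), \]
where $\bar g,\bar g'$ are the means over $I,I'$. The main term does not depend on $h$, so it vanishes on integration against $\varphi_T(h)$. Summing over cells completes the proof.
\end{proof}

By Lemma~\ref{l:Local}, truncating $F^T_\omega$ at height $C\log2L$ changes it by $O(L^{-\kappa})$ in $L^2(\Prob)$, and the truncation is $CL^{-\kappa}$-flat. We deduce the following.

\begin{corollary}\label{c:Pair}
Let $\psi,\psi'$ be bounded by $1$ and $\zeta$-flat for $\omega,\omega'$ respectively. If $\omega,\omega'$ are transverse almost everywhere on $\{\psi\ne0\}$, then
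\[ \big|\E\big[\psi F_\omega^T\cdot\varphi_T*(\psi'F^T_{\omega'})\big]\big|\le C(\log2L)^2(\zeta+L^{-\kappa}). \]
The three kernels here need not be the same.
\end{corollary}

In the next two sections $\tilde\varphi=\varphi*\varphi$, and $\tilde F_\omega=\varphi_T*F_\omega^T$ is the function $F^T_\omega$ formed with the kernel $\tilde\varphi$.

\section{Regularity of the response}\label{s:Regular}

We normalise $\|A\|_{C^2}\le1$ on the region of interest, so that $b_0$ will not depend on $A$. Fix a kernel $\varphi$ whose Fourier transform does not vanish on the annulus with radii $\frac12$ and $2$.

\begin{proposition}\label{p:Upper}
Let $0<t<D(p_0)$ and let $\eps>0$ be small. If $U$ is small enough, then
\[ \|\tilde\varphi_T*K\|^2_{L^2(U)}\lesssim T^{C\eps-t}. \]
\end{proposition}

By the Littlewood--Paley description of Sobolev spaces, this puts $K$ in $H^s_{\rm loc}(U)$ for $2s<t-C\eps$. With Proposition~\ref{p:Decomposition}, it proves Theorem~\ref{t:Regular}.

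We take $\eps$ so small that $P(2-t)+\eps<t\log b$ at $p_0$. Choose $N$ with $(N+1)^{2/N}\le e^\eps$, then a small $\eta$, and then $U$ of diameter much smaller than $\eta$. We require Proposition~\ref{p:Count}a to hold for $\Nn=\Nn_{(N+3)\eta}$, with both $q=1$ and $q=2-t$. We also require that $|\lambda_w|$ and $\delta_w$ vary on $U$ by a factor of at most $T^{\eps/2}$ when $|w|\le k_T$.

In each cylinder of length $k_T$, choose a past that is admissible somewhere in $U$, if there is one. We call these pasts \emph{leaves}. The other cylinders have no mass for almost every $p\in U$. For a leaf $\omega$, the symbols $\nu_p[\omega]$, $m_\omega$, $\lambda_\omega$ and $\Nn(\omega)$ refer to its last $k_T$ symbols.

Transversality can fail because of a close approach to $\Sing$ either in the past or in the future. We treat these in turn.

\subsection{Close approaches in the past}

\begin{lemma}\label{l:Colour}
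The leaves can be coloured, and the colours $\mathfrak c$ given weights $\pi_{\mathfrak c}$ with $\sum\pi_{\mathfrak c}\le1$, in such a way that:
\begin{enumerate}[a.]
\item any two leaves of the same colour have $|\tau|\ge\eta/2$ on $U$;
\item every leaf $\omega$ of colour $\mathfrak c$ has $\pi_{\mathfrak c}^{-1}\lesssim T^{C\eps}\Nn(\omega)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Divide the last $k_T$ times into blocks of length $N$, one of which may be shorter. For each leaf and block, choose $l\in\{0,\dots,N\}$ such that no $|x_{-i}(\omega,p_0)|$ in the block lies in $((l+2)\eta,(l+3)\eta]$. Call the times with $|x_{-i}|\le(l+2)\eta$ visits. The colour records, for each block, the number $l$ and the ordered list of the symbols at the visits. It does not record the times of the visits. Give it the weight $\prod(N+1)^{-2}2^{-\#\text{visits}}$, the product being over blocks. These weights sum to at most one, and (b) holds.

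Suppose two leaves of the same colour split at a word of length $k$, with $|\tau(p_0)|<\eta$. They have opposite symbols at time $-k-1$, and each is admissible somewhere in $U$. So that time is a visit for both. By Lemma~\ref{l:Split} and the choice of $l$, they also have the same visit times in the later part of that block. Their lists, read from the end, then differ at the same position. This is a contradiction.
\end{proof}

\subsection{Close approaches in the future}

Work in a box. Let $u_w$ be the fold of $+^\infty w$. Fix $C_2$ so that the folds of all pasts in $[w]$ lie between the two points $u_w^\pm=u_w\pm C_2\delta_w$. Let $k_0$ be large in terms of $\eta$. Say that $w$ is \emph{broken} at $p$ if $|w|<k_0$, or if the critical orbits of $u_w^+$ and $u_w^-$ first take opposite signs at a scale of at most $\eta/\delta_w$. Let $\one_w$ be the indicator of the set where $w$ is not broken, and put
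\[ \Pi_w=2^{\#\{\text{broken proper suffixes of }w\}}. \]

\begin{lemma}\label{l:Broken}
Let $\omega\in[w]$, and suppose that $T\delta_{w'}\ge1$ for all proper suffixes $w'$ of $w$.
\begin{enumerate}[a.]
\item If $\omega,\omega'$ split at $w$ with $|\tau|\ge\eta/2$, then \eqref{eq:Angle} holds wherever $w$ is not broken.
\item $\E\,\Pi_w^2\lesssim T^\eps$.
\item Suppose $L=T\delta_w\ge1$. For $p$ outside a set of probability $\lesssim j^2L^{-1/2}$, both $\Pi_w$ and $\one_w$ are constant on $\{p'\sim p\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $k=|w|$. The two orbits share their itinerary before the first time $m$ with $\Lambda_m>\eta/\delta_w$, and $m\le C(k+1)|\log b|$. By \eqref{eq:V}, Lemma~\ref{l:Speed} and \eqref{eq:GradDelta},
\[ V_\omega-V_{\omega'}=\nabla\Delta+O(m|\Delta|+\delta_w/\eta)=\Delta\Big[\big(0,\tfrac{k+1}b\big)+O\big((k+1)|\log b|+\eta^{-2}\big)\Big]. \]
Take the wedge product with $V_\omega$, and use $V^a_\omega\ge c$ and $k\ge k_0$.

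(b) Fix a horizontal segment of the box. Let $\delta_i$ correspond to the suffix of length $i$, where $k_0\le i<k$, and put $S_i=C\eta/\delta_i$. If this suffix is broken at $p$, then the orbit of $\omega$ has $|x_m|\le C\Lambda_m\delta_i$ at some scale $\Lambda_m\le\eta/\delta_i$. So $p$ lies within $C\delta_i$ of a cut of scale at most $S_i$, or of an end of the segment.

We build weighted partitions of the segment, starting from the whole segment with weight one. At step $i$, first subdivide at all cuts of scale at most $S_i$. Then split off from each interval its two ends of length $C\delta_i$, and multiply their weights by $4$. The final weight is at least $4^{-k_0}\Pi_w^2$.

Let $X_i$ be the weighted total length after step $i$, and $Y_i$ the sum of the weights divided by $S_i$. Let $Y_i'$ be the latter quantity just after the first subdivision. Since $S_i/S_{i-1}\ge1/b$, Lemma~\ref{l:Growth}b gives
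\[ Y_i'\le Cb^{1/3}Y_{i-1}+CX_{i-1},\qquad Y_i\le9Y_i',\qquad X_i\le X_{i-1}+C\eta Y_i'. \]
Hence $X_i+\sqrt\eta\,Y_i$ grows by a factor of at most $1+C\sqrt\eta$ at each step. Therefore $\E\,\Pi_w^2\lesssim\Gamma(1+C\sqrt\eta)^{k}\lesssim T^\eps$, if $\eta$ is small.

(c) A suffix $w'$ of length at least $k_0$ is broken exactly when one of the orbits of $u^\pm_{w'}$ parts from that of $\omega$ at a scale of at most $\eta/\delta_{w'}$. Until they part, and at that time, this orbit is $x_m(\omega)+\lambda_{v_1\dots v_{m-1}}(u_{w'}^\pm-u_\omega)$. The second term has gradient $O(\Gamma)$, so the sum changes by $O(L^{-1/2})$ when $p'\sim p$. Thus no suffix changes status unless one of $O(j)$ critical orbits comes within $CL^{-1/2}$ of $\Sing$ at a scale of at most $T$. Now apply \eqref{eq:Small}.
\end{proof}

\subsection{Summing over the tree}

\begin{proof}[Proof of Proposition~\ref{p:Upper}]
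Tile $U$ by boxes. For a colour $\mathfrak c$ and a word $w$, put
\[ K_w^{\mathfrak c}=\sum\nu_p[\omega]\tilde F_\omega,\qquad s_w^{\mathfrak c}=\sum|\lambda_\omega(p_0)|^{-1}, \]
where both sums run over the leaves of colour $\mathfrak c$ in $[w]$. By Lemma~\ref{l:Commute} and the Cauchy--Schwarz inequality,
\[ \|\tilde\varphi_T*K\|^2_{L^2(U)}\le2\sum_{\mathfrak c}\pi_{\mathfrak c}^{-1}\int_U(K_\emptyset^{\mathfrak c})^2+CT^{-\kappa}. \]
Fix a colour and drop it from the notation. As $K_w=K_{+w}+K_{-w}$, we have pointwise
\[ \Pi_wK_w^2\le\Pi_{+w}K_{+w}^2+\Pi_{-w}K_{-w}^2+2\,\Pi_w\one_wK_{+w}K_{-w}. \]
Iterate this from the empty word, stopping as soon as $T\delta_w(p_0)\le T^\eps$. For a stopped word, $|\tilde F_\omega|\le Cj$ and Lemma~\ref{l:Broken}b give $\int_U\Pi_wK_w^2\lesssim T^{C\eps}s_w^2$.

For the earlier words, $L=T\delta_w\ge T^{\eps/2}$ on every box. We claim that
\begin{equation}\label{eq:Cross}
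\left|\int_U\Pi_w\one_wK_{+w}K_{-w}\right|\lesssim T^{C\eps}\,(T\delta_w(p_0))^{-\kappa}s_w^2.
\end{equation}
Expand the product over pairs of leaves $\omega,\omega'$. By Lemmas~\ref{l:Colour}a and~\ref{l:Broken}a, each pair is transverse where $\one_w=1$. Replace $m_\omega,m_{\omega'}$ by $m^r_\omega,m^r_{\omega'}$, where $r$ is the largest value of $L^{-1/2}$ on $U$. By Proposition~\ref{p:Slice}, Lemma~\ref{l:Broken}b and Cauchy--Schwarz, the error is within the claimed bound. Next replace $\Pi_w$ by $\min(\Pi_w,L^{\kappa'})$, which changes it by at most $L^{-\kappa'}\E\,\Pi_w^2$ in $L^1(\Prob)$. The remaining multiplier of $\tilde F_\omega\tilde F_{\omega'}$ is $CL^{\kappa'}$ times a function that is bounded by $1$ and $\zeta$-flat, with $\zeta\lesssim T^{C\eps}L^{-\kappa}$. Here we used Lemma~\ref{l:Broken}c. Corollary~\ref{c:Pair} with $\psi'=1$ now gives \eqref{eq:Cross}, provided that $\kappa'$ is small compared with $\kappa$.

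Since $t<\kappa$, every word contributes $\lesssim T^{C\eps}(T\delta_w)^{-t}s_w^2$, where from now on we evaluate at $p_0$. By Lemma~\ref{l:Colour}b, the submultiplicativity of $\Nn$, and Proposition~\ref{p:Count}a with $P(1)=0$,
\[ \sum_{\mathfrak c}\pi_{\mathfrak c}^{-1}(s_w^{\mathfrak c})^2\lesssim T^{C\eps}\Big(\sum_{\omega\in[w]}|\lambda_\omega|^{-1}\Big)\Big(\sum_{\omega\in[w]}\Nn(\omega)|\lambda_\omega|^{-1}\Big)\lesssim T^{C\eps}\Nn(w)\lambda_w^{-2}, \]
the inner sums being over all leaves. Finally,
\[ \sum_w\Nn(w)\lambda_w^{-2}\delta_w^{-t}\lesssim\sum_kb^{-kt}e^{(P(2-t)+\eps)k}<\infty. \qedhere \]
\end{proof}

\section{Sharpness of the exponent}\label{s:Sharp}

We now assume \eqref{eq:Nondeg}, and we use only the first components of $F_n$, $\tilde F_\omega$ and $K$.

\begin{proposition}\label{p:Lower}
There is a kernel $\varphi$ such that, for every $p_0\in\Par$, every $t\in(D(p_0),1)$ and every small neighbourhood $U'$ of $p_0$,
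\[ \limsup_{T\to\infty}\ T^t\,\|\varphi_T*K\|^2_{L^2(U')}=\infty. \]
\end{proposition}

If $K$ were in $H^{t/2}$ near $p_0$, this quantity would be bounded for small $U'$. With Proposition~\ref{p:Decomposition}, this proves Theorem~\ref{t:Sharp}.

\subsection{A comparison principle}

Let $\mathcal L$ consist of $\ell_*$, of all lines $G_v0$ for which $v$ contains the symbol $-$, and of any countably many lines $\ell_\omega$. Let $p$ be generic for $\mathcal L$. The direction of a line is measured by the bounded slope $s_\ell=V^b_\ell/V^a_\ell$. Put $\bar s=\sup_{\mathcal L}s_\ell$.

\begin{lemma}\label{l:Monotone}
Let $\ell,\ell'\in\mathcal L$ split at a word of length $k$, with $\Delta=u_\ell-u_{\ell'}>0$. Suppose that the segment $[u_{\ell'},u_\ell]\times\{0\}$ has no cut of scale below $S_0\ge1$. If $-C\le s\le\bar s$ and $e=(-s,1)$, then
\[ e\cdot(V_\ell-V_{\ell'})\ge\Delta\left(\frac{k+1}{2b}-\frac C{|\tau|}\right)-\frac{C(\bar s-s)}{S_0}. \]
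\end{lemma}
\begin{proof}
Iterate the segment, starting at time $1$, up to time $n=\lceil C\log(1/\Delta)\rceil$. By Lemma~\ref{l:Growth}a, the sum of $\Lambda_n^{-1}$ over its pieces is $O(\Delta)$. At the ends of the segment we have $V_n=\nabla u+\mathcal V_n(u)$. We add up the slopes and the jumps \eqref{eq:Jump} of $\mathcal V_n$. Replacing $V_n$ and $W_{n-m}$ by their limits costs $O(1/\Lambda_n)$ for each end and each cut. Therefore
\[ V_\ell-V_{\ell'}=\nabla\Delta-\sum_{\text{cuts of time }m<n}\Lambda_m^{-1}W(\ell'')+O(n\Delta), \]
where $\ell''$ is the line on which the cut occurs. Every itinerary on the segment begins with $+-$, so $\ell''\in\mathcal L$. Since $W$ is a positive multiple of $V$, we get $e\cdot W(\ell'')\le C(\bar s-s)$. By Lemma~\ref{l:Growth}b, $\sum\Lambda_m^{-1}\le C/S_0+Cn\Delta$. Now use \eqref{eq:GradDelta} and the bound $n\le C(k+1)|\log b|+C/|\tau|$.
\end{proof}

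\begin{proposition}\label{p:Extreme}
The line $\ell_*$ has the largest slope: $s_{\ell_*}=\bar s$.
\end{proposition}
\begin{proof}
Any other $\ell'\in\mathcal L$ splits from $\ell_*$ at a word $+^k$. Backward orbits of $0$ under the right branch stay in $[0,1/a+Cb]$. So $x_{-k-1}\ge c$ and $x'_{-k-1}\le-c$. Thus $\tau\ge c$, and $\Delta>0$ by Lemma~\ref{l:Split}. Taking $s=\bar s$ in Lemma~\ref{l:Monotone} gives $e\cdot V_{\ell'}\le e\cdot V_{\ell_*}\le0$. The supremum of $e\cdot V_\ell$ over $\mathcal L$ is $0$, so $e\cdot V_{\ell_*}=0$.
\end{proof}

\subsection{The size of one contribution}

\begin{lemma}\label{l:Size}
There is an even kernel $\varphi$, depending only on $a_0$ and $A$, such that $\Prob(|\tilde F_\omega|\ge1)\ge c$ for every past and every box.
\end{lemma}
\begin{proof}
Let $\phi$ be a smooth even probability density supported in the unit disc. Put $\varphi=\phi_B-\phi$, with $B$ large. Then $\tilde\varphi=(\phi*\phi)_B-2\phi_B*\phi+\phi*\phi$. By \eqref{eq:Nondeg} and Proposition~\ref{p:Gap}b, there is a small $c_3>0$ such that $\bar A$ has constant sign and modulus at least $c$ where $|x-x_*|\le c_3$ and $y=O(b)$.

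Let $B_1$ be a large constant, independent of $B$. Let $E$ be the set of $p$ for which
\[ |x_m|\ge B_1^{1/2}\Lambda_m/T\ \text{ if }\Lambda_m\le T/B_1,\qquad|x_m-x_*|\le c_3\ \text{ if }T/B_1<\Lambda_m\le BT/B_1. \]
Take $p\in E$ and $T'\in\{T,BT\}$. The itinerary up to scale $T'/B_1$ is constant within $2/T'$ of $p$. Let $\psi$ be either $\phi*\phi$ or $\phi_B*\phi$, both of which have $C^1$ norm bounded independently of $B$. Treating early times as in Lemma~\ref{l:Local}, and later times by \eqref{eq:Tail}, we find
\[ \sum_n\psi_{T'}*F_n(p)=\sum_{\Lambda_n\le T'/B_1}F_n(p)+O(B_1), \]
uniformly in $B$. Up to $O(B_1)$, then, $\tilde F_\omega(p)$ is the sum of $F_n(p)$ over $T/B_1<\Lambda_n\le BT/B_1$. These terms have one sign and modulus at least $c$. So $|\tilde F_\omega|\ge1$ on $E$ if $B$ is large.

On a horizontal segment of the box, stop the pieces at scale $cT/B_1$, with $c$ small in terms of $N_1$. By Lemma~\ref{l:Growth}b, long pieces fill at least half of the segment. In each long piece, Lemma~\ref{l:Cover} gives a point of the middle third that stays $c_2$ away from $\Sing$ and lands on the stable line of the fixed point before scale $T/B_1$. This point is at distance at least $cB_1/T$ from the ends of the piece, so $|x_m|\ge cB_1\Lambda_m/T$ at the earlier times. An interval around it, of relative length $c/B$, therefore lies in $E$.
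\end{proof}

\subsection{Test words}

Fix $p_0$ and $t$, so that $P(2-t)>t\log b$. Choose a small $\eps$, and then $\eta$ as in Proposition~\ref{p:Count}b with $q=2-t$. Take $N_2$ large in terms of $\eta$, and a square $U\Subset U'$ of diameter much smaller than $\eta$. For large $n$, the \emph{test words} are
\[ w=+^{N_2}\,v\,+^{k_1},\qquad v\text{ safe of length }n,\quad k_1=\lceil\eps n\rceil. \]
They have length $k=N_2+n+k_1$. The long final run of $+$ places their folds near the outermost fold, at little cost in mass. Indeed, if $\eps$ and $U$ are small, Proposition~\ref{p:Count}b gives
\begin{equation}\label{eq:Energy}
\sum_w\inf_U\lambda_w^{-2}\delta_w^{-t}\ge e^{\eps k}.
\end{equation}

Let $\omega_w=+^\infty w$. Its backward orbit is within $c_2$ of $x_*$ at time $-k_1$, so before that it follows the subsegment in the definition of a safe word. Hence, on $U$,
\begin{equation}\label{eq:Margin}
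(\omega_w)_{-i}\,x_{-i}\ge\eta/2\ \text{ for all }i,\qquad x_{-i}\ge c\ \text{ if }i\le k_1\text{ or }i>k-N_2.
\end{equation}
Since $(Cb)^{N_2}\ll\eta$, every past in $[w]$ has the correct signs at its last $k$ times, and it has $|x_{-k}-x_*|<c_2$. So each piece of $f^N\gamma_0$ that covers $[x_*-c_2,x_*+c_2]$ contributes to $\nu_p^{N+k}[w]$. For large $N$, the sum of $\Lambda_N^{-1}$ over these pieces is at least $c$, by Lemmas~\ref{l:Growth}a and~\ref{l:Cover}. Thus
\begin{equation}\label{eq:Mass}
m_w\ge c\qquad\text{almost everywhere on }U.
\end{equation}

Tile $U$ by boxes with $\Gamma\asymp k/b$. For each test word and box, let $T$ be the power of two with
\[ b^{1/2}\le T\delta_w<2b^{1/2}. \]
Then $j\asymp k|\log b|$, so the boxes have the size required in Section~\ref{s:Orthogonality}. With this choice, $1/T$ is much larger than the cluster $[w]$ and much smaller than its distance to the other clusters. Let $\chi_w$ be the indicator of the set of $p\in\square$ at which the critical orbit of $\omega_w$ has $|x_m|>j^{-2}$ whenever $\Lambda_m\le T$. By \eqref{eq:Small} and \eqref{eq:Small2}, $\Prob(\chi_w=0)\le C\Gamma j^{-2}\to0$, and $\chi_w$ is $CL^{-1/2}$-flat for every $L$.

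\begin{lemma}\label{l:TestTransverse}
Suppose $\omega'$ is admissible somewhere in $U$, and splits from $\omega=\omega_w$ at a word $w''$ of length $k-l$, where $1\le l\le k$. Then $L=T\delta_{w''}\ge b^{1/2-l}$, and the two pasts are transverse almost everywhere on $\{\chi_w=1\}$.
\end{lemma}
\begin{proof}
The bound on $L$ follows from $\delta_{w''}\ge b^{-l}\delta_w$. By \eqref{eq:Margin} and admissibility, $|\tau|\ge\eta/4$. Moreover $|\tau|\ge c$ if $l\le N_2$ or $k-l<k_1$. For large $n$ it follows that $C/|\tau|\le(k-l+1)/(4b)$ in every case.

Let $p$ be generic, with $\chi_w(p)=1$. The folds of $\omega$ and $\ell_*$ are within $Cb^{k_1}$ of each other, so their itineraries agree up to scale $cj^{-2}b^{-k_1}$. By \eqref{eq:V}, Lemma~\ref{l:Speed} and Proposition~\ref{p:Extreme},
\[ \bar s-s_\omega\le C|V_{\ell_*}-V_\omega|\le Cj^2b^{k_1}. \]
In the same way, the segment between the folds of $\omega$ and $\omega'$ has no cut of scale below $cj^{-2}/\delta_{w''}$. Apply Lemma~\ref{l:Monotone} with $s=s_\omega$, listing first the line with the larger fold. Its last term is at most $Cj^4b^{k_1}\delta_{w''}$, which is negligible compared with $|\Delta|$. Since $e\cdot V_\omega=0$ and $|V_\omega\wedge V_{\omega'}|=V_\omega^a|e\cdot V_{\omega'}|$, we obtain \eqref{eq:Angle}.

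If $l\le N_2$, then $|\tau|\ge c$ and $L\ge b^{-1/2}$. Otherwise $|\tau|\ge\eta/4$ and $L\ge b^{-N_2}$. In both cases $L$ is large enough for \eqref{eq:Angle} to imply transversality.
\end{proof}

\subsection{Putting the estimates together}

\begin{proof}[Proof of Proposition~\ref{p:Lower}]
Use the kernel of Lemma~\ref{l:Size}. For a test word and a box, let $\Theta_w=\chi_w\tilde F_{\omega_w}$. We estimate
\[ \mathcal I_w=\E\Big[\Theta_w\int\tilde F_\omega\,\dd\nu_p(\omega)\Big] \]
by sorting the pasts $\omega$ according to where they split from $\omega_w$. By \eqref{eq:Mass}, Lemma~\ref{l:Size} and \eqref{eq:Near}, the pasts in $[w]$ contribute at least $(c-Cb^\kappa)/|\lambda_w|$.

The pasts that split at length $k-l$ form at most $4^l$ cylinders $[w']$ of length $k+l$, and $|\lambda_{w'}|^{-1}\le C2^l|\lambda_w|^{-1}$. In each cylinder that carries mass, choose a past $\omega'$ that is admissible somewhere in $U$. Since $T\delta_{w'}\le b^{l/2}$, \eqref{eq:Near} lets us replace $\tilde F_\omega$ by $\tilde F_{\omega'}$ on $[w']$, at a cost of $Cb^{\kappa l}/|\lambda_{w'}|$.

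Next replace $m_{w'}$ by $m_{w'}^{r_l}$, where $r_l=b^{l/5}/k$ with $b$ taken at $p_0$. By \eqref{eq:Margin}, Proposition~\ref{p:Slice} applies with $k^*\le2l+N_2+1$. So for large $k$ the function $\chi_wm^{r_l}_{w'}$ is $Cb^{\kappa l}$-flat. By Lemma~\ref{l:TestTransverse} and Corollary~\ref{c:Pair}, what remains of the contribution of $[w']$ is at most $Cb^{\kappa l}/|\lambda_{w'}|$. As $\sum_{l\ge1}8^lb^{\kappa l}\le Cb^\kappa$, we conclude that
\[ |\lambda_w|\,\mathcal I_w\ge c-Cb^\kappa-C\mathcal E,\qquad\mathcal E=\sum_{l=1}^k2^l\sum_{w'}\big(\E|m_{w'}-m_{w'}^{r_l}|\big)^{1/2}. \]
For fixed $w$, Proposition~\ref{p:Slice} shows that the average of $\mathcal E$ over the boxes is $\lesssim k^{-\kappa}$. Hence, if $b_0$ is small and $k$ is large, each test word has $\mathcal I_w\ge c/|\lambda_w|$ on at least half of the boxes.

On a given box, $T$ takes only $O(k)$ values. By \eqref{eq:Energy} and the pigeonhole principle, there are a box $\square$, a frequency $T$, and a set $\mathcal W$ of test words with that frequency, such that
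\[ \mathcal I_w\ge c/|\lambda_w|\quad(w\in\mathcal W),\qquad T^t\sum_{w\in\mathcal W}\lambda_w^{-2}\gtrsim e^{\eps k}/k. \]
Since $|\lambda_w|\le T^{O(1/|\log b|)}$, the error in Lemma~\ref{l:Commute} is negligible. As $\varphi$ is even, we get
\[ \langle\varphi_T*K,\ \varphi_T*\Theta_w\rangle_{L^2}\ge c\,|\square|/|\lambda_w|\qquad(w\in\mathcal W). \]

Suppose $w,w'\in\mathcal W$ split at length $k-l$. Then Lemma~\ref{l:TestTransverse} and Corollary~\ref{c:Pair} give
\[ |\langle\varphi_T*\Theta_w,\ \varphi_T*\Theta_{w'}\rangle|=|\square|\,\big|\E[\Theta_w\cdot\tilde\varphi_T*\Theta_{w'}]\big|\le Cb^{\kappa l}|\square|. \]
There are at most $2^l$ such $w'$ for each $w$, and the diagonal entries are $O(|\square|)$. By Schur's test, the Gram matrix of the functions $\varphi_T*\Theta_w$ has norm $O(|\square|)$. Bessel's inequality now gives
\[ T^t\|\varphi_T*K\|_{L^2(U')}^2\ge c\,|\square|\,T^t\sum_{w\in\mathcal W}\lambda_w^{-2}\gtrsim k^{-3}e^{\eps k}, \]
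which tends to infinity with $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:Main}]
Take $b_0$ valid for Theorem~\ref{t:Regular}, and for Theorem~\ref{t:Sharp} with $A=x$, on a slightly larger interval than $J$. For each rational square $U$ and each rational $s>\sup_UD/2$, linearity shows that $\partial_aR_{A_0+\beta x}\in H^s(U)$ for at most one $\beta$. Outside these countably many values, the conclusion of Theorem~\ref{t:Sharp} holds for $A_0+\beta x$. This proves (a).

By Sobolev embedding, the continuous function $R$ is locally in $W^{1,q}$ for some $q>2$. Such functions on the plane are differentiable almost everywhere, which is (b).

Suppose (c) fails. By Baire's theorem, the second differences in $a$ are $O(|h|^{1+\alpha})$ uniformly near some $p$, with $D(p)/2<\alpha<1$. Multiply $R$ by a cutoff near $p$, decrease $\alpha$ slightly, and let $\varpi=(\varpi_a,\varpi_b)$ be the Fourier variable. Then $|\varpi_a|^{1+\alpha}\hat R\in L^2$. For any $\alpha'<D(p)/2$, Theorem~\ref{t:Regular} also gives $|\varpi|^{1+\alpha'}\hat R\in L^2$, if the cutoff has small enough support. By Young's inequality, $|\varpi_a||\varpi|^s\hat R\in L^2$ with $s=(1+\alpha')\alpha/(1+\alpha)$. For $\alpha'$ close to $D(p)/2$ we have $s>D(p)/2$, which contradicts Theorem~\ref{t:Sharp}.
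\end{proof}

\appendix
\section{Deferred proofs}

\subsection{Proof of Proposition~\ref{p:Gap}}

We use the theorem of Keller and Liverani \cite{KL} in the following form. Let the unit ball of a Banach space be precompact in a weaker norm $|\cdot|$. Let a family of operators $\mathcal K$ be uniformly bounded in the weak norm, and satisfy uniformly
\begin{equation}\label{eq:LY}
\|\mathcal K^n\Phi\|\le C\xi^n\|\Phi\|+C^n|\Phi|.
\end{equation}
Suppose that one member $\mathcal K_0$ has a simple eigenvalue of modulus greater than $\xi$, with the rest of its spectrum in a smaller disc. Then the same holds, with uniform constants, for the members that are close to $\mathcal K_0$ as operators from the strong norm to the weak norm. The eigenvalue is continuous at $\mathcal K_0$, and so is the eigenprojection as an operator from the strong norm to the weak norm.

\begin{proof}[Proof of Proposition~\ref{p:Gap}]
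Take $\mathcal K=a^{q-1}\U_{q,\eta}$, with the supremum norm as the weak norm. Precompactness follows from the Arzel\`a--Ascoli theorem. Weights and endpoints are Lipschitz in $(p,q,\eta)$. So $\mathcal K$ is $\alpha$-H\"older in these parameters, as an operator from the strong norm to the weak norm.

Choose $\alpha$ with $4^{1/N_0}2^\alpha<\lambda$, and then a large $N$. If $|I|\le c2^{-N}$, then by \eqref{eq:Return} the sum defining $\mathcal K^N\Phi(I,\omega)$ has at most $4^{N/N_0+1}$ terms. Each is at most $\lambda^{-N}(2^N|I|)^\alpha\|\Phi\|$, so the total is at most $\frac14|I|^\alpha\|\Phi\|$. For longer $I$ the total is at most $C_N|I|^\alpha|\Phi|_\infty$.

If two pasts share $k$ final symbols, their images share $k+1$, and the weights and endpoints differ by $O((Cb)^{k+1})$. So if $(Cb)^\alpha\le\beta$, the second part of the norm of $\mathcal K\Phi$ is at most $C\beta\|\Phi\|$. Choosing $\beta$ small in terms of $N$ gives $\|\mathcal K^N\Phi\|\le\frac12\|\Phi\|+C|\Phi|_\infty$, and \eqref{eq:LY} follows.

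At $p=(a_0,0)$ and $\eta=0$, the operator $\mathcal K_0$ does not depend on $q$, and it contracts the dependence on $\omega$ exponentially. On functions of $I$ alone it is dual to the Perron--Frobenius operator of the tent map. The tent map is mixing on its core, so that operator has a spectral gap on functions of bounded variation \cite{HK}. Hence $\mathcal K_0^n\Phi$ converges uniformly to a multiple of $\len$. Together with the quasi-compactness that follows from \eqref{eq:LY}, this shows that $1$ is a simple eigenvalue and that the rest of the spectrum lies in a smaller disc.

For small $b_0$ the theorem now gives
\[ \U_{q,\eta}^n=e^{nP(q,\eta)}(\mathcal Q+O(\xi^n)), \]
where $\mathcal Q$ has rank one and $\mathcal Q\,\len$ is uniformly close to $\len$. Applying the theorem again at each parameter shows that $P(q,\eta)$ is continuous. Since $\U\,\len=\len$, we obtain the estimate in (a). Lemma~\ref{l:Growth}a gives $|\rho_p(\Phi)|\le C|\Phi|_\infty$.

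The SRB measure is invariant, and it is an average of normalised lengths on segments. So $\int B\,\dd\rho_p=\rho_p(\Phi_B)$ for every bounded function $B$ with $\Phi_B\in\B$. Taking $B=A$ completes (a). Taking $B=|\lambda_n|^{1-q}$, for which $\Phi_B=\U_{q,0}^n\len$, gives $P(q,0)=P(q)$ and completes (c).

For (b), $\U^n\Phi_p(\gamma_0)$ is $\alpha$-H\"older with constant $C^{n+1}$. It is within $C\xi^n$ of all later terms of the sequence, and of their limit $|\gamma_0|\rho_p(\Phi_p)$. Take $n$ to be a small multiple of $\log(1/|p-p'|)$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:Count}}

\begin{proof}
(a) Fix $N$ with $(Cb)^N\ll\eta$, and write $w=w''w'$ with $|w''|=N$. Take an orbit segment that attains $\Nn_\eta(w)$, and any abscissa within $\eta$ of its end. Pull this abscissa back along $w'$ at the parameter $p_0$, starting on the line $\ell_{+^\infty w}$. Backward steps contract, so for small $U$ the resulting orbit stays within $2\eta$ of the segment. Hence $w'$ contributes $\gtrsim\Nn_\eta(w)|\lambda_w|^{-q}$ to $\U_{q,-3\eta}^{k-N}\len(X,+^\infty w'')$. Sum over $w'$ and $w''$, and use Proposition~\ref{p:Gap}c.

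(b) Iterate the given segment, removing at each step the points within $\eta$ of $\Sing$. Let $Y_n$ be the sum of $\Lambda_n^{-q}$ over the surviving pieces. Let $X_n$ be the same sum weighted by the lengths of their images, so that $X_n\asymp e^{nP(q,\eta)}$. The bound \eqref{eq:OneStep} still holds, and it gives
\[ Y_{n+N}\le2\lambda^{N/2}(a-b)^{-qN}Y_n+C_NX_n. \]
Since $e^{P(q,\eta)}$ is close to $a_0^{1-q}$, it follows that $Y_n\le CX_n$. So if $c_1$ is small, the long pieces contribute at least $cX_n$ to $Y_n$. By Lemma~\ref{l:Cover}, each of them yields a safe word of length $n+N_1$. Conclude by the continuity of $P(q,\eta)$ in $\eta$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:Slice}}

\begin{proof}
The functions $x_{-i}(\omega,\cdot)$, $i\ge1$, are tame. At $a=4$, the recursion $|x_{-i-1}|=|1-x_{-i}|/4+O(b)$ shows that they have modulus at least $1/7$. Cartan's estimate for bounded holomorphic functions therefore gives
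\begin{equation}\label{eq:Cartan}
\mathrm{Leb}\{p\in\Par:|x_{-i}(\omega,p)|\le\eps\}\le C\eps^{\kappa_2},
\end{equation}
with $\kappa_2>0$ independent of $i$, $\omega$ and $b_0$.

Let $k=|w|$. Then $|\lambda_w|\nu_p^{N+k}[w]=|\gamma_0|^{-1}\U^N\Phi(\gamma_0)$, where
\[ \Phi(I,\omega)=\frac{|\lambda_w|}{|\lambda_w(\ell_\omega)|}\,\one_I(x_{-k})\prod_{i=1}^k\one\{w_{k+1-i}\,x_{-i}\ge0\} \]
and the backward orbit is that of $\omega w$. By Lemma~\ref{l:Growth}a this quantity is bounded.

To define $\Phi^\eps$, replace $\one_I(x_{-k})$ by $|I\cap[x_{-k}-\eps,x_{-k}+\eps]|/2\eps$, and smooth the $k^*-1$ non-constant factors of the product at scale $\eps$. Then $\Phi^\eps\in\B$. Its norm, and its Lipschitz constant in $p$ for the supremum norm, are at most $Ck^*/\eps$. By Proposition~\ref{p:Gap}, the bounded functions $|\gamma_0|^{-1}\U^N\Phi^\eps(\gamma_0)$ converge uniformly as $N\to\infty$, and they are $\kappa$-H\"older with constant $Ck^*/\eps$.

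The functions $\Phi$ and $\Phi^\eps$ agree on a piece of $f^N\gamma_0$ unless $|x_{-i}|\le\eps$ for one of the smoothed indices, or $x_{-k}$ is within $\eps$ of an end of the piece. If that end was created by a cut $n$ steps earlier, then $|x_{-k-n}|\le\eps$. By Lemma~\ref{l:Growth}a, the pieces with an end older than $n_0$ have total weight $O(\lambda^{-n_0})$.

There remain at most $k^*+n_0$ abscissae $x_{-i}$ to control. They are determined to within $\eps$ by the last $n_0+n_1$ symbols of $\omega$, where $n_1=O(1+|\log\eps|/|\log b|)$. Hence, by \eqref{eq:Cartan}, for every $N\ge0$,
\[ \|\U^N(\Phi-\Phi^\eps)(\gamma_0)\|_{L^1(U)}\le C\lambda^{-n_0}+C(k^*+n_0)2^{n_0+n_1}\eps^{\kappa_2}\le Ck^*\eps^\kappa, \]
on choosing $2^{n_0}\asymp\eps^{-\kappa_2/4}$. It follows that $\nu^N_p[w]$ is a Cauchy sequence in $L^1$. For almost every $p$ the limits are consistent over cylinders, so they define a measure $\nu_p$. Taking $\eps$ to be a small power of $r$ gives the functions $m_w^r$.
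\end{proof}

\end{document}
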